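\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\LI}{LI}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

\title[Functionals on jets and on smooth functions]{Functionals on jets and on smooth functions commuting with reparametrizations}
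\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaput, Dos Santos Ferreira and F\'eray proved that iterated semi-products span the algebraic functionals on $\CC[T]_0$ which commute with reparametrizations. They left open the same problem for jets of finite order and for smooth functions. We solve both. For jets, we construct integer combinations of iterated semi-products which give, at every order, a basis of the solutions and a basis of the relations between semi-products. Their coefficients are values of the Kostant partition function. For smooth functions, we prove that iterated semi-products form a basis of the algebraic solutions, with no continuity assumption. We also obtain an explicit basis of invariant jet differentials of unbounded order, a colored generalization, and the remaining cases of a conjecture of Hivert and Thi\'ery.
\end{abstract}

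\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem statement and main results}
Let $\kk$ be $\R$ or $\CC$, and let $E$ be a space of $\kk$-valued functions of one variable vanishing at $0$. Following \cite{CDF}, we look for the functionals $\varphi:E^n\to E$ such that
\begin{equation}\label{e:rep}
\varphi(f_1\circ\gamma,\dots,f_n\circ\gamma)=\varphi(f_1,\dots,f_n)\circ\gamma
\end{equation}
for all $F=(f_1,\dots,f_n)\in E^n$ and all reparametrizations $\gamma\in E$. We denote by $\LI_n(E)$ and $\AI_n(E)$ the spaces of multilinear and of algebraic solutions. When $E$ consists of polynomials, jets or formal series, \emph{algebraic} means that each coefficient of $\varphi(F)$ is a polynomial in the coefficients of $F$.

The basic solution is the \emph{semi-product} $[f:g]=\int_0 f'g$. Iterating it, we attach to each nonempty word $w=w_1\cdots w_m$ on the alphabet $\{1,\dots,n\}$ the solution
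\[
\varphi_w(F)=[f_{w_1}:[f_{w_2}:\cdots[f_{w_{m-1}}:f_{w_m}]\cdots]],
\]
which is an iterated integral in the sense of Chen \cite{Chen}. The main theorem of \cite{CDF} says that the $\varphi_w$ form a basis of the algebraic solutions on $\CC[T]_0=T\CC[T]$ (of bounded degree, see Remark~\ref{r:degree}).

Our first result concerns the space of jets of order $\ell\ge1$,
\[
E_\ell=\kk[T]_0/(T^{\ell+1}).
\]
On this space the $\varphi_w$ are no longer independent, so a complete description must include their relations. For a word $w$ of length $m$ and $1\le p\le m$, set
\[
a_p(w)=\#\{s<p: w_s>w_p\},\qquad b_p(w)=\#\{s<p: w_s\le w_p\}.
\]
Thus $a(w)+b(w)$ is the vector $\rho=(0,1,\dots,m-1)$, and $\inv(w)=\sum_p a_p(w)$ is the number of inversions of $w$. The \emph{weight} of $w$ is
\[
\|w\|=m+\inv(w).
\]
For $\sigma\in\fS_m$ and a word or vector $v$ of length $m$, we write $v\sigma=(v_{\sigma(1)},\dots,v_{\sigma(m)})$. Let $K$ be the Kostant partition function of type $A_m$: for $\alpha\in\Z^m$, the integer $K(\alpha)$ counts the ways to write $\alpha$ as a linear combination, with coefficients in $\N=\{0,1,\dots\}$, of the standard basis vectors $e_p$ and of the vectors $e_p-e_s$ with $p<s$. We define
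\begin{equation}\label{e:psi}
\psi_w=\sum_{\sigma\in\fS_m}\sgn(\sigma)\,K\big(\rho-b(w)\sigma\big)\,\varphi_{w\sigma}.
\end{equation}

\begin{thmx}\label{t:A}
Let $n\ge1$. On $\kk[T]_0$, the families $(\psi_w)$ and $(\varphi_w)$ are two bases of the same space of functionals. For every $\ell\ge1$:
\begin{enumerate}
\item the $\psi_w$ with $\|w\|\le\ell$ form a basis of $\AI_n(E_\ell)$;
\item the $\psi_w$ with $\|w\|>\ell$ vanish on $E_\ell^n$, and give a basis of the linear relations between iterated semi-products on $E_\ell$.
\end{enumerate}
In particular $\dim\LI_n(E_\ell)=\#\{\sigma\in\fS_n:\inv(\sigma)\le\ell-n\}$, which equals $n!$ if and only if $\ell\ge\binom{n+1}2$.
\end{thmx}

For example, $\psi_w=\varphi_w$ when $w$ is nondecreasing, while
\[
\psi_{21}=\varphi_{21}-\varphi_{12},\quad
\psi_{211}=\varphi_{211}-2\varphi_{121}+\varphi_{112},\quad
\psi_{231}=\varphi_{231}-\varphi_{132}-2\varphi_{213}+2\varphi_{123}
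\]
have weights $3$, $5$ and $5$. Our proof also covers $\ell=\infty$, where it gives back the main theorem of \cite{CDF}.

Our second result concerns the space $E=C^\infty(\R,\kk)_0$ of smooth functions vanishing at $0$, with real-valued reparametrizations. Here we call $\varphi:E^n\to E$ \emph{algebraic} if, for each $t\in\R$, the map $F\mapsto\varphi(F)(t)$ is a finite sum of maps $F\mapsto B(F,\dots,F)$, where $B$ is a multilinear form on the vector space $E^n$. These forms are not assumed to be continuous, so every multilinear $\varphi$ is algebraic.

\begin{thmx}\label{t:B}
Let $E=C^\infty(\R,\kk)_0$. The $\varphi_w$ form a basis of $\AI_n(E)$, and those indexed by permutations form a basis of $\LI_n(E)$. The same holds if \eqref{e:rep} is only required for nondecreasing $\gamma$.
\end{thmx}

\subsection{Motivation and earlier work}
As explained in \cite[\S1.2]{CDF}, jets are the case needed for the geometry of the Demailly--Semple tower, whose structure group consists of the automorphisms of $E_\ell^n$ commuting with reparametrizations. Conjecture~5.1 of \cite{CDF} predicts that the difference equations attached to $\LI_n(E_\ell)$ have $n!$ independent solutions for $\ell\ge\binom{n+1}2$.\footnote{We index by the order of the jets. This is the convention of the computations in \cite[\S5.1]{CDF}, although the ring is written $\CC[T]_0/(T^\ell)$ there.} It is proved there for $n=2$ and, with a computer, for $n=3$. For smooth functions, the multilinear solutions are classified in \cite[\S7.3]{CDF} under the assumption that they are bounded in some $C^k$ norm.

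The truncated problem turns out to be related to the \emph{rational hit conjecture} of Wood \cite{Wood}. This conjecture describes the quotient of $t_1\cdots t_n\,\CC[t_1,\dots,t_n]$ by the images of the operators $\sum_i t_i^{k+1}\partial_{t_i}$, $k\ge1$; quotients of this kind go back to Feigin and Fuchs \cite{FF}. Dotsenko \cite{Dot} recently proved that the quotient is a shifted copy of the coinvariant representation of $\fS_n$ and, using a lemma of Malyshev, that staircase monomials form a basis of it. Vaintrob \cite{Vai} gave geometric proofs of these results.

The leading coefficient of a multilinear solution of \eqref{e:rep} is a linear form on Wood's quotient. Once this is observed, a dimension count based on Dotsenko's theorem shows that iterated semi-products span $\AI_n(E_\ell)$, and gives the dimension formula of Theorem~\ref{t:A} and the conjecture of \cite{CDF}. Such a count does not identify the relations between semi-products, nor a basis of solutions. The new part of Theorem~\ref{t:A} is the explicit family \eqref{e:psi}, which does both. Our proofs do not rely on the results of \cite{CDF,Dot,Vai}.

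\subsection{Proof strategy}
The value of $\psi_w$ on monomials $T^{x_1},\dots,T^{x_m}$ is obtained by applying a linear form $I_x$ to a power series in auxiliary variables $u_1,\dots,u_m$. This form is a weighted sum of iterated constant terms. The key point is that it annihilates the ideal generated by the weighted power sums $\sum_p x_pu_p^k$. This allows us to replace the power series by a polynomial, and $\psi_w=O(T^{\|w\|})$ follows for degree reasons.

The coefficient $J_w$ of $T^{\|w\|}$ in $\psi_w$ is invariant under reparametrizations tangent to the identity. We show that the $J_w$ are triangular with respect to some monomials indexed by words, and that every nonzero invariant contains one of these monomials. So the $J_w$ form a basis of the invariants, and any solution can be expanded on the $\psi_w$, one power of $T$ at a time.

For Theorem~\ref{t:B}, we prove that continuity is automatic. If a multilinear solution were unbounded, we could concatenate infinitely many small paths into one smooth path $G$ such that $\varphi(G)$ is unbounded on $[0,1]$.

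\subsection{Further results and discussions}

\subsubsection{Invariant jet differentials}
The $J_w$ with $\|w\|=d$ form a basis of Demailly's invariant jet differentials \cite{Dem} of weighted degree $d$, in rank $n$ and in any order $k\ge d$ (Theorem~\ref{t:inv}). Implicit characterizations of the corresponding invariant differential operators, going back to Kirillov and Kontsevich, can be found in \cite[\S3.2]{DMS}.

\subsubsection{Colored permutations}
In Section~\ref{s:color}, we extend Theorem~\ref{t:A} to reparametrizations in $T\,\kk[T^r]$. This is a truncated version of \cite[Theorem~6.1]{CDF}.

\subsubsection{Deformed Steenrod operators}
Hivert and Thi\'ery \cite{HT} conjectured a one-parameter deformation of Wood's statement. Dotsenko proved it except at the parameters $-r/s$ with $1\le s<r\le n$; see \cite[Remark~26]{Dot} and \cite[\S7]{Vai}. Appendix~\ref{s:HT} proves the conjecture in its whole range.

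\subsubsection{What remains open}
We do not know whether the $\varphi_w$ with $\|w\|\le\ell$ themselves form a basis of $\AI_n(E_\ell)$. On formal power series we describe the algebraic solutions, but we do not know whether every multilinear solution is algebraic.

\section{Notations and preliminaries}

For a vector $x$ we write $|x|=\sum_p x_p$, and $\one=(1,\dots,1)$. We use the multi-index notations $u^x=\prod_p u_p^{x_p}$ and $(1-u)^x=\prod_p(1-u_p)^{x_p}$.

\subsection{Generic series and invariants}
Let $A=\kk[z_{i,j}:1\le i\le n,\ j\in\N]$. For a word $w$ of length $m$ and $a\in\N^m$, we set
\[
z_{w,a}=z_{w_1,a_1}\cdots z_{w_m,a_m},\qquad Z_w=z_{w,a(w)}.
\]
The monomial $z_{w,a}$ has \emph{degree} $m$ and \emph{excess} $|a|$, and its \emph{content} is the multiset of letters of $w$. For $\mu\in\kk^n$ and $k\ge1$, consider the derivation
\[
D_k^\mu=\sum_{i,j}(\mu_i+j)\,z_{i,j}\,\frac{\partial}{\partial z_{i,j+k}}.
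\]

\begin{definition}
A polynomial $J\in A$ is \emph{$\mu$-invariant} if $D_k^\mu J=0$ for all $k\ge1$.
\end{definition}

Since $D_k^\mu$ preserves the content and lowers the excess by $k$, the space of $\mu$-invariants is graded by content and by excess.

Assume now that $\mu\in\R_{>0}^n$. We then regard the $z_{i,j}$ as the coefficients of the \emph{generic series}
\begin{equation}\label{e:generic}
f_i=\sum_{j\ge0}z_{i,j}T^{\mu_i+j}.
\end{equation}
Theorem~\ref{t:A} corresponds to $\mu=\one$. For $\gamma=T+\tau T^{k+1}$, the series $f_i\circ\gamma$ has the same form, with coefficients polynomial in $\tau$. Since $f_i\circ\gamma=f_i+\tau T^{k+1}f_i'+O(\tau^2)$, every $J\in A$ satisfies
\begin{equation}\label{e:first}
J(F\circ\gamma)=J(F)+\tau\,(D_k^\mu J)(F)+O(\tau^2).
\end{equation}

Semi-products of such series are defined term by term, and they satisfy \eqref{e:rep} by the chain rule. For $x\in\R_{>0}^m$ and $\sigma\in\fS_m$ we set, as in \cite{CDF},
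\[
c_\sigma(x)=\frac{x_1\cdots x_m}{X_1^\sigma\cdots X_m^\sigma},\qquad\text{where } X_p^\sigma=x_{\sigma(p)}+\dots+x_{\sigma(m)}.
\]
Write $\mu_w=(\mu_{w_1},\dots,\mu_{w_m})$. From $[T^x:T^y]=\frac{x}{x+y}T^{x+y}$ we get
\begin{equation}\label{e:expand}
\varphi_{w\sigma}(F)=\sum_{a\in\N^m}c_\sigma(\mu_w+a)\,z_{w,a}\,T^{|\mu_w|+|a|}.
\end{equation}

\subsection{Iterated constant terms}
Fix $m\ge1$, and let $\Delta=\prod_{p<s}(u_s-u_p)$, of degree $N=\binom m2$. In the region $0<|u_{\sigma(1)}|<\dots<|u_{\sigma(m)}|$, we have the expansion
\begin{equation}\label{e:Delta}
\frac1\Delta=\sgn(\sigma)\prod_{p}u_{\sigma(p)}^{-(p-1)}\ \prod_{p<s}\ \sum_{j\ge0}\Big(\frac{u_{\sigma(p)}}{u_{\sigma(s)}}\Big)^j.
\end{equation}
For $g\in\kk[[u_1,\dots,u_m]]$, let $\CT_\sigma(g)$ be the constant term of the product of $g$ with this expansion. It depends only on the homogeneous component of degree $N$ of $g$. Such constant terms are classical; see \cite{Sze}, and \cite{BV} for their relation with the Kostant partition function.

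\begin{lemma}\label{l:CT}
\begin{enumerate}
\item If $\CT_\sigma(u^\alpha)\ne0$, then $\alpha_{\sigma(1)}+\dots+\alpha_{\sigma(k)}\le\binom k2$ for $1\le k\le m$. Moreover $\CT_{\id}(u^\rho)=1$.
\item Let $\sigma'$ be obtained from $\sigma$ by exchanging the entries in positions $p-1$ and $p$. If $g$ is divisible by $u_{\sigma(p)}-u_{\sigma(p-1)}$, then $\CT_\sigma(g)=\CT_{\sigma'}(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every monomial of \eqref{e:Delta} has total degree at least $-\binom k2$ in $u_{\sigma(1)},\dots,u_{\sigma(k)}$. Equality holds for all $k$ only for the term in which all the exponents $j$ are zero. This gives (1). In (2), the factor $u_{\sigma(p)}-u_{\sigma(p-1)}$ of $\Delta$ cancels, and the inverse of any other factor has the same expansion for $\sigma$ and for $\sigma'$.
\end{proof}

For $x\in\R_{>0}^m$, we define a linear form on $\kk[[u_1,\dots,u_m]]$ by
\[
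I_x(g)=\sum_{\sigma\in\fS_m}c_\sigma(x)\CT_\sigma(g).
\]
The next statement says that $I_x$ factors through the weighted coinvariant algebra of \cite[\S2.2]{CDF}. It is in the spirit of the residue formulas for weighted hyperplane arrangements, see e.g.\ \cite{Var}.

\begin{proposition}\label{p:key}
Let $P_k=\sum_p x_pu_p^k$. For all $g$ and all $k\ge1$, we have $I_x(P_k\,g)=0$. Consequently,
\begin{equation}\label{e:key}
I_x\big((1-u)^x\,g\big)=I_x(g).
\end{equation}
\end{proposition}
\begin{proof}
For each $\sigma$, summation by parts gives
\[
P_k=X_1^\sigma\,u_{\sigma(1)}^k+\sum_{p=2}^m X_p^\sigma\,\big(u_{\sigma(p)}^k-u_{\sigma(p-1)}^k\big).
\]
By Lemma~\ref{l:CT}(1), $\CT_\sigma$ vanishes on the multiples of $u_{\sigma(1)}$. Hence
\[
I_x(P_k\,g)=\sum_{p=2}^m\ \sum_{\sigma\in\fS_m}X_p^\sigma\,c_\sigma(x)\,\CT_\sigma\Big(\big(u_{\sigma(p)}^k-u_{\sigma(p-1)}^k\big)g\Big).
\]
Fix $p$, and exchange the entries of $\sigma$ in positions $p-1$ and $p$. Among the sums $X_s^\sigma$, only $X_p^\sigma$ is modified, so $X_p^\sigma c_\sigma(x)$ is unchanged. By Lemma~\ref{l:CT}(2), the constant term changes sign. The terms of the inner sum therefore cancel in pairs.

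Finally $(1-u)^x=\exp(-\sum_{k\ge1}P_k/k)$. Up to terms of degree greater than $N$, this series is congruent to $1$ modulo the ideal $(P_1,\dots,P_N)$. This proves \eqref{e:key}.
\end{proof}

\section{A basis of the algebra of invariants}

\subsection{The order of vanishing of $\psi_w$}
For $\mu\in\R_{>0}^n$ and a word $w$ of length $m$, set
\begin{align*}
\psi_w^\mu&=\sum_{\sigma\in\fS_m}\CT_\sigma\big(u^{b(w)}(1-u)^{-\mu_w}\big)\,\varphi_{w\sigma},\\
J_w^\mu&=(-1)^{\inv(w)}\sum_{a\in\N^m,\ |a|=\inv(w)}I_{\mu_w+a}\big(u^{a+b(w)}\big)\,z_{w,a}.
\end{align*}
The generating series of $K$ is $\prod_p(1-y_p)^{-1}\prod_{p<s}(1-y_p/y_s)^{-1}$. Putting $y_p=u_{\sigma(p)}$ in \eqref{e:Delta}, we see that $\psi_w^{\one}$ is the functional $\psi_w$ of \eqref{e:psi}. We write $J_w=J_w^{\one}$.

\begin{proposition}\label{p:order}
On the generic series \eqref{e:generic}, we have
\[
\psi_w^\mu(F)=J_w^\mu\,T^{|\mu_w|+\inv(w)}+\text{higher powers of }T.
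\]
Moreover, $J_w^\mu$ is $\mu$-invariant.
\end{proposition}
\begin{proof}
By \eqref{e:expand},
\[
\psi_w^\mu(F)=\sum_{a\in\N^m}I_{\mu_w+a}\big(u^{b(w)}(1-u)^{-\mu_w}\big)\,z_{w,a}\,T^{|\mu_w|+|a|}.
\]
Applying \eqref{e:key} with $x=\mu_w+a$, we get
\[
I_x\big(u^{b(w)}(1-u)^{-\mu_w}\big)=I_x\big(u^{b(w)}(1-u)^{a}\big).
\]
Now $u^{b(w)}(1-u)^a$ is a polynomial of degree $N-\inv(w)+|a|$, with top component $(-1)^{|a|}u^{a+b(w)}$. Since $I_x$ only depends on the component of degree $N$, the terms with $|a|<\inv(w)$ vanish, and those with $|a|=\inv(w)$ give $J_w^\mu$.

Composition with $\gamma=T+\tau T^{k+1}$ does not change the lowest coefficient of a series. As $\psi_w^\mu$ satisfies \eqref{e:rep}, we obtain $J_w^\mu(F\circ\gamma)=J_w^\mu(F)$, and \eqref{e:first} gives $D_k^\mu J_w^\mu=0$.
\end{proof}

\subsection{Independence of the leading coefficients}
We order the words of a given length lexicographically.

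\begin{lemma}\label{l:triang}
Let $v$ and $w$ be words of length $m$. The coefficient of $Z_v$ in $J_w^\mu$ is zero if $v>w$. If $v=w$, it equals $(-1)^{\inv(w)}c_{\id}(\mu_w+a(w))$, which is nonzero.
\end{lemma}
\begin{proof}
Assume $v\ge w$. Let $a\in\N^m$ and $\sigma\in\fS_m$ be such that
\[
z_{w,a}=Z_v\qquad\text{and}\qquad\CT_\sigma\big(u^{a+b(w)}\big)\ne0.
\]
We prove by induction on $k$ that $\sigma(k)=k$, $v_k=w_k$ and $a_k=a_k(w)$. Since $\CT_{\id}(u^\rho)=1$, this implies the lemma.

Suppose that these equalities hold for all indices $s<k$. Put $p=\sigma(k)$, so that $p\ge k$, and put $i=w_p$. We have $a_s+b_s(w)=s-1$ for $s<k$, so Lemma~\ref{l:CT}(1) gives
\begin{equation}\label{e:bound}
a_p+b_p(w)\le k-1.
\end{equation}
The first $k-1$ factors of $z_{w,a}$ and of $Z_v$ coincide. Cancelling them, we find $p'\ge k$ with $v_{p'}=i$ and $a_{p'}(v)=a_p$. Each index $s<k$ is counted by exactly one of $a_{p'}(v)$ and $b_p(w)$, because $v_s=w_s$. Therefore
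\[
a_p+b_p(w)=k-1+\#\{k\le s<p':v_s>i\}+\#\{k\le s<p:w_s\le i\}.
\]
By \eqref{e:bound}, both sets are empty. From the first one we get $v_k\le i$. From the second one we get $i\le w_k$, with strict inequality if $p>k$. But $v_k\ge w_k$, since $v\ge w$ and these words agree before position $k$. Hence $p=k$ and $v_k=w_k=i$. The last display then reads $a_k+b_k(w)=k-1$, that is, $a_k=a_k(w)$.
\end{proof}

\subsection{An upper bound}\label{s:upper}
In this subsection $\mu$ need not be positive.

\begin{definition}
A vector $\mu\in\kk^n$ is \emph{$m$-admissible} if $-\N$ contains none of the $\mu_i$, and none of the sums $(\mu_{i_1}+1)+\dots+(\mu_{i_s}+1)$ with $1\le s\le m$, repeated indices being allowed.
\end{definition}

Positive vectors are $m$-admissible for all $m$. Admissibility is preserved when we decrease $m$, or add $1$ to some coordinates of $\mu$.

For multilinear invariants and $\mu=\one$, Proposition~\ref{p:stair} below is the spanning half of Wood's monomial basis conjecture, proved in \cite{Dot,Vai}. Our induction is an elementary counterpart of theirs, which uses the Euler field and restrictions to coordinate hyperplanes with shifted parameters. We give a direct proof because we need repeated letters and, in the appendix, a weaker assumption on $\mu$.

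\begin{lemma}\label{l:singular}
Let $\mu$ be $m$-admissible, and let $J$ be a homogeneous $\mu$-invariant of degree $m\ge1$. Then $J$ vanishes when $z_{1,0}=\dots=z_{n,0}=0$.
\end{lemma}
\begin{proof}
Fix a word $w$ of length $m$. For $a\in\N^m$, let $\partial_{w,a}=\prod_p\partial/\partial z_{w_p,a_p}$, so that $\partial_{w,a}J$ is a scalar. Since $[\partial/\partial z_{i,j},D_k^\mu]=(\mu_i+j)\,\partial/\partial z_{i,j+k}$, we have
\begin{equation}\label{e:harm}
\partial_{w,a}D_k^\mu J=\sum_{p=1}^m(\mu_{w_p}+a_p)\,\partial_{w,a+ke_p}J.
\end{equation}
For $x=\mu_w+a$ and $k\ge0$, set
\[
h(x)=\frac{\partial_{w,a}J}{x_1\cdots x_m},\qquad R_k(x)=\sum_{p=1}^m(x_p+k)\,h(x+ke_p).
\]
The right-hand side of \eqref{e:harm} is $x_1\cdots x_m\,R_k(x)$, so $R_k=0$ for $k\ge1$. Writing $e_S=\sum_{p\in S}e_p$, we claim that
\begin{equation}\label{e:alt}
\sum_{S\subseteq\{1,\dots,m\}}(-1)^{\#S}\,R_{m-\#S}(x+e_S)=0.
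\end{equation}
Indeed, the left-hand side expands as a sum over pairs $(S,p)$. For $p\notin S$, the pairs $(S,p)$ and $(S\cup\{p\},p)$ both contribute $y_p\,h(y)$, where $y=x+e_S+(m-\#S)e_p$, and they have opposite signs.

All the terms of \eqref{e:alt} with $\#S<m$ vanish. Thus $0=R_0(x+\one)=(|x|+m)\,h(x+\one)$, and $|x|+m\ne0$ by admissibility. So $\partial_{w,a+\one}J=0$ for all $w$ and $a$, which is the statement.
\end{proof}

\begin{proposition}\label{p:stair}
Let $\mu$ be $m$-admissible, and let $J\ne0$ be a homogeneous $\mu$-invariant of degree $m$. Then some monomial $Z_v$ has a nonzero coefficient in $J$.
\end{proposition}
\begin{proof}
We argue by induction on $m$, for all $\mu$ at once. For $m=0$ we take the empty word, with $Z_v=1$.

Let $m\ge1$, and let $J^{(i)}$ be obtained from $J$ by setting $z_{1,0}=\dots=z_{i-1,0}=0$. We have $J^{(1)}\ne0$, and $J^{(n+1)}=0$ by Lemma~\ref{l:singular}. Choose $i$ with $J^{(i)}\ne0$ and $J^{(i+1)}=0$. Then $J^{(i)}=z_{i,0}J'$ for some $J'\ne0$ of degree $m-1$.

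The derivations $D_k^\mu$ annihilate each $z_{s,0}$, so they act on $A/(z_{1,0},\dots,z_{i-1,0})$. On this quotient, use the variables and parameters
\[
z'_{s,j}=z_{s,j+1},\quad\mu'_s=\mu_s+1\quad(s<i),\qquad\qquad z'_{s,j}=z_{s,j},\quad\mu'_s=\mu_s\quad(s\ge i).
\]
In these variables $D_k^\mu$ becomes $D_k^{\mu'}$. It annihilates $J^{(i)}$ and $z_{i,0}$, hence also $J'$. By induction, $J'$ contains a monomial $z'_{v',a(v')}$. Let $v$ be the letter $i$ followed by $v'$. Then $a_1(v)=0$, and $a_{p+1}(v)-a_p(v')$ is $1$ if $v'_p<i$ and $0$ otherwise. So $z_{i,0}\,z'_{v',a(v')}=Z_v$, and this monomial occurs in $J^{(i)}$, hence in $J$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{t:inv}
Let $\mu\in\R_{>0}^n$. The polynomials $J_w^\mu$, where $w$ runs over the nonempty words, form a basis of the space of $\mu$-invariants without constant term.
\end{theorem}
\begin{proof}
Fix $m\ge1$, and send each homogeneous $\mu$-invariant of degree $m$ to the list of its coefficients on the $Z_v$, for $v$ of length $m$. This map is injective by Proposition~\ref{p:stair}. The $J_w^\mu$ with $w$ of length $m$ are such invariants by Proposition~\ref{p:order}. By Lemma~\ref{l:triang}, their images are the rows of an invertible triangular matrix.
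\end{proof}

\section{The truncated case}

Let $1\le\ell\le\infty$, and put $E_\infty=\kk[[T]]_0$. An algebraic functional on $E_\ell$ has the form $\varphi=\sum_{1\le d\le\ell}\Phi_d\,T^d$, where $\Phi_d\in A$ and $z_{i,j}$ is the coefficient of $T^{j+1}$ in $f_i$. By Proposition~\ref{p:order},
\begin{equation}\label{e:lead}
\psi_w=J_w\,T^{\|w\|}+O\big(T^{\|w\|+1}\big).
\end{equation}
There are finitely many words of each weight, so infinite sums $\sum_w\lambda_w\psi_w$ make sense on $E_\infty$. In view of Section~\ref{s:smooth}, we record which reparametrizations are needed.

\begin{proposition}\label{p:expansion}
Assume that $\varphi=\sum_{1\le d\le\ell}\Phi_d\,T^d$ satisfies \eqref{e:rep} in $E_\ell$ for all $F\in\kk[T]_0^n$, when $\gamma=2T$ and when $\gamma=T+\tau T^{k+1}$ with $\tau>0$ and $k\ge1$. Then there are unique scalars $\lambda_w$ such that $\varphi=\sum_{\|w\|\le\ell}\lambda_w\psi_w$.
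\end{proposition}
\begin{proof}
Suppose that $\Phi_e=0$ for all $e<d$. Taking $\gamma=2T$ shows that $\Phi_d$ is homogeneous of weight $d$, if $z_{i,j}$ is given weight $j+1$. Taking $\gamma=T+\tau T^{k+1}$ gives $\Phi_d(F\circ\gamma)=\Phi_d(F)$, a polynomial identity in $\tau$. By \eqref{e:first}, $\Phi_d$ is $\one$-invariant. Since $J_w$ has weight $\|w\|$, Theorem~\ref{t:inv} gives
\[
\Phi_d=\sum_{\|w\|=d}\lambda_wJ_w.
\]
By \eqref{e:lead}, the functional $\varphi-\sum_{\|w\|=d}\lambda_w\psi_w$ is $O(T^{d+1})$, and it satisfies the same assumptions as $\varphi$. Existence follows by induction on $d$.

For uniqueness, consider a sum $\sum_{\|w\|\le\ell}\lambda_w\psi_w$, and let $d$ be the least weight of a word with $\lambda_w\ne0$. The coefficient of $T^d$ in this sum is $\sum_{\|w\|=d}\lambda_wJ_w$, which is nonzero by Theorem~\ref{t:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
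Statement (1) follows from Proposition~\ref{p:expansion}. The case $\ell=\infty$ of this proposition shows that the $\psi_w$ are independent on $\kk[T]_0$. The $\psi_w$ of a given content lie in the span of the $\varphi_w$ of that content, and these two finite families have the same size. They are therefore bases of the same space.

By \eqref{e:lead}, $\psi_w$ vanishes on $E_\ell^n$ when $\|w\|>\ell$. Together with (1), this proves (2). Finally, the degree of $\psi_w$ in $f_i$ is the number of occurrences of $i$ in $w$. Hence a basis of $\LI_n(E_\ell)$ is given by the $\psi_w$ such that $w$ is a permutation of $1\cdots n$ and $n+\inv(w)\le\ell$.
\end{proof}

We now deduce \cite[Conjecture~5.1]{CDF} in its original form.

\begin{corollary}
The functions $c$ on $\{x\in\Z_{>0}^n:|x|\le\ell\}$ such that
\begin{equation}\label{e:poly}
|x|\,c(x)=\sum_i x_i\,c(x+ke_i)\qquad(k\ge1,\ |x|+k\le\ell)
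\end{equation}
form a space of dimension $\#\{\sigma\in\fS_n:\inv(\sigma)\le\ell-n\}$, spanned by the $c_\sigma$.
\end{corollary}
\begin{proof}
Identify $c$ with the multilinear functional $(T^{x_1},\dots,T^{x_n})\mapsto c(x)T^{|x|}$ on $E_\ell$. Then \eqref{e:poly} is the term of order one in $\tau$ of \eqref{e:rep}, for $\gamma=T+\tau T^{k+1}$. So the elements of $\LI_n(E_\ell)$ satisfy \eqref{e:poly}. Conversely, if $c$ satisfies \eqref{e:poly} and vanishes for $|x|<d$, then $\sum_{|x|=d}c(x)\,z_{1,x_1-1}\cdots z_{n,x_n-1}$ is $\one$-invariant by \eqref{e:harm}. The induction in Proposition~\ref{p:expansion} then writes $c$ as a combination of the $\psi_w$ indexed by permutations. Our space is thus $\LI_n(E_\ell)$.
\end{proof}

\begin{remark}
Theorem~\ref{t:A} gives coordinates on the group of algebraic automorphisms of $E_\ell^n$ commuting with reparametrizations. Its elements are the maps $f_i\mapsto\sum_{\|w\|\le\ell}\lambda_{i,w}\psi_w(F)$ for which the $n\times n$ matrix formed by the coefficients of the one-letter words is invertible. Indeed, the contribution of the longer words to the coefficient of $T^d$ only involves coefficients of $F$ of order less than $d$.
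\end{remark}

\begin{remark}\label{r:degree}
For $\ell=\infty$, Proposition~\ref{p:expansion} says that $\AI_n(\kk[[T]]_0)$ consists of all the series $\sum_w\lambda_w\psi_w$. If the $\Phi_d$ have degree at most $M$, uniqueness forces $\lambda_w=0$ for words of length greater than $M$. This recovers the main theorem of \cite{CDF}.

For $n\ge2$, such a bound on the degree is needed even on $\kk[T]_0$. Fix $k$. The restrictions of the $n^m$ functionals $\varphi_w$ of length $m$ to polynomials of degree at most $k$ lie in a space whose dimension grows polynomially with $m$. So some nonzero combination $\theta_k$ of them vanishes on these polynomials, and we may choose $m$ increasing with $k$. The sum $\sum_k\theta_k$ is finite on each polynomial input and its coefficients lie in $A$, but it is not a finite combination of the $\varphi_w$.
\end{remark}

\section{A generalization to colored permutations}\label{s:color}

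Fix $r\ge1$, and require \eqref{e:rep} only for $\gamma\in T\,\kk[T^r]$. For $1\le\eps\le r$, let $f_{(i,\eps)}$ be the sum of the terms of $f_i$ whose exponent is congruent to $\eps$ modulo $r$. The map $f_i\mapsto f_{(i,\eps)}$ commutes with these reparametrizations. We use the alphabet of pairs $(i,\eps)$, ordered lexicographically, and set $\mu_{(i,\eps)}=\eps/r$. For a word $w=(i_1,\eps_1)\cdots(i_m,\eps_m)$, let $\Psi_w(F)$ be the value of $\psi_w^\mu$ on the family $(f_{(i,\eps)})$, and let
\[
\|w\|_r=\eps_1+\dots+\eps_m+r\inv(w).
\]

\begin{theorem}
The $\Psi_w$ with $\|w\|_r\le\ell$ form a basis of the algebraic functionals $E_\ell^n\to E_\ell$ commuting with all $\gamma\in T\,\kk[T^r]$. The other $\Psi_w$ vanish on $E_\ell^n$.
\end{theorem}
\begin{proof}
Write $f_{(i,\eps)}=\sum_j z_{(i,\eps),j}T^{\eps+rj}$. This is the generic series \eqref{e:generic} with $T$ replaced by $T^r$. So Proposition~\ref{p:order} gives $\Psi_w=J_w^\mu\,T^{\|w\|_r}+O(T^{\|w\|_r+1})$.

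Let $\Phi_d\,T^d$ be the lowest term of a nonzero solution. Taking $\gamma=2T$ shows that $\Phi_d$ has weight $d$, if $z_{(i,\eps),j}$ is given weight $\eps+rj$. The reparametrization $T+\tau T^{kr+1}$ acts at first order by $rD_k^\mu$, so $\Phi_d$ is $\mu$-invariant. By Theorem~\ref{t:inv}, $\Phi_d$ is a unique combination of the $J_w^\mu$ with $\|w\|_r=d$. We conclude by the same induction as in Proposition~\ref{p:expansion}.
\end{proof}

The multilinear $\Psi_w$ are indexed by $r$-colored permutations, and the generating polynomial of their weights is
\[
(y+\dots+y^r)^n\prod_{i=1}^n\frac{1-y^{ri}}{1-y^r}=y^n\prod_{i=1}^n\frac{1-y^{ri}}{1-y}.
\]
Up to the factor $y^n$, this is the Hilbert series of the coinvariant algebra of $G(r,1,n)$. See \cite{Dot,Vai} for the hit problem attached to these groups.

\section{The case of infinitely differentiable functions}\label{s:smooth}

Let $E=C^\infty(\R,\kk)_0$, and let $\Gamma$ be the set of smooth nondecreasing functions $\gamma:\R\to\R$ with $\gamma(0)=0$. Until Section~\ref{s:alg}, we fix a multilinear map $\varphi:E^n\to E$ satisfying \eqref{e:rep} for all $\gamma\in\Gamma$. We write $\|f\|_{C^k}=\max_{j\le k}\max_{[0,1]}|f^{(j)}|$. The new ingredient is Proposition~\ref{p:auto}; the other steps adapt arguments from \cite[\S4 and \S7]{CDF}.

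\subsection{Automatic continuity}

\begin{lemma}\label{l:past}
Let $t>0$. If $F=G$ on $[0,t]$, then $\varphi(F)(t)=\varphi(G)(t)$.
\end{lemma}
\begin{proof}
Choose $\gamma\in\Gamma$ with image $[0,t]$. Then $F\circ\gamma=G\circ\gamma$, so $\varphi(F)\circ\gamma=\varphi(G)\circ\gamma$.
\end{proof}

\begin{proposition}\label{p:auto}
There exist $k\ge1$ and $C>0$ such that $|\varphi(F)(1)|\le C\prod_i\|f_i\|_{C^k}$ for all $F\in E^n$.
\end{proposition}
\begin{proof}
We use a gliding hump argument. Let $t_j=1-2^{-j}$ for $j\ge0$. For $j\ge1$, choose $\gamma_j\in\Gamma$ equal to $0$ on $(-\infty,t_{j-1}]$ and to $1$ on $[t_j,+\infty)$. There is a constant $C_j>0$ such that, for all $f\in E$, the derivatives of $f\circ\gamma_j$ of order at most $j$ are bounded on $\R$ by $C_j\|f\|_{C^j}$.

Suppose that the statement is false. By Lemma~\ref{l:past} and multilinearity, $\varphi(F)(1)=0$ as soon as one of the $f_i$ vanishes on $[0,1]$. We may therefore rescale the components of a tuple violating the inequality. This gives, for each $j\ge1$, a tuple $F_j$ whose components have $C^j$ norm at most $2^{-j}/C_j$, and such that $|\varphi(F_j)(1)|\ge2^nj$.

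Put $H_j=F_j\circ\gamma_j$. This tuple vanishes on $(-\infty,t_{j-1}]$, and its derivatives of order at most $j$ are bounded by $2^{-j}$. Moreover \eqref{e:rep} gives
\[
|\varphi(H_j)(t_j)|=|\varphi(F_j)(1)|\ge2^nj.
\]
For $\eps\in\{0,1\}^n$, write $\eps H=(\eps_1h_1,\dots,\eps_nh_n)$. By multilinearity, for all $G,H\in E^n$,
\[
\varphi(H)=\sum_{\eps\in\{0,1\}^n}(-1)^{n-|\eps|}\,\varphi(G+\eps H).
\]
Starting from $G_0=0$, we can thus choose $\eps^{(j)}\in\{0,1\}^n$ inductively so that $G_j=G_{j-1}+\eps^{(j)}H_j$ satisfies $|\varphi(G_j)(t_j)|\ge j$.

The series $G=\sum_j\eps^{(j)}H_j$ converges uniformly on $\R$ with all its derivatives, so $G\in E^n$. Since $G=G_j$ on $[0,t_j]$, Lemma~\ref{l:past} gives $|\varphi(G)(t_j)|\ge j$ for all $j$. This is impossible, because $\varphi(G)$ belongs to $E$ and is therefore bounded on $[0,1]$.
\end{proof}

\subsection{Multilinear solutions}

\begin{proposition}\label{p:multi}
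The functional $\varphi$ is a linear combination of the $\varphi_\sigma$, for $\sigma\in\fS_n$.
\end{proposition}
\begin{proof}
We first consider polynomial arguments. Let $g=\varphi(T^{x_1},\dots,T^{x_n})$. Taking $\gamma=\tau T$ with $\tau>0$, we get $g(\pm\tau)=\tau^{|x|}g(\pm1)$. The derivative of order $|x|$ of $g$ is continuous at $0$, so $g=c(x)T^{|x|}$ for some scalar $c(x)$. Hence $\varphi$ restricts to a multilinear algebraic functional on $\kk[T]_0$.

Let $\gamma=T+\tau T^{k+1}$ with $\tau>0$ and $k\ge1$. Its derivative is positive on a neighborhood of $[0,+\infty)$, so $\gamma$ agrees on this half-line with an element of $\Gamma$. By Lemma~\ref{l:past}, the two sides of \eqref{e:rep} agree on $[0,+\infty)$. For polynomial $F$ they are polynomials, so they are equal. Proposition~\ref{p:expansion} with $\ell=\infty$ now applies, and only permutations occur, by multilinearity. We obtain scalars $\kappa_\sigma$ such that $\theta=\varphi-\sum_\sigma\kappa_\sigma\varphi_\sigma$ vanishes on $\kk[T]_0^n$.

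We apply Proposition~\ref{p:auto} to $\theta$. By the Weierstrass theorem, $\kk[T]_0$ is dense in $E$ for $\|\cdot\|_{C^k}$, so $\theta(F)(1)=0$ for all $F\in E^n$. Taking $\gamma=tT$, we get $\theta(F)(t)=0$ for all $t>0$.

Finally, write $\check f(t)=f(-t)$. The functional $F\mapsto(t\mapsto\theta(\check F)(-t))$ is multilinear and vanishes on polynomials. It commutes with $\Gamma$, since $\Gamma$ is stable under $\gamma\mapsto-\check\gamma$. The previous paragraph applies to it, and shows that $\theta(F)(t)=0$ for $t<0$ as well.
\end{proof}

\subsection{Algebraic solutions}\label{s:alg}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The $\varphi_w$ are algebraic solutions. They are independent, since they are so on polynomials by Theorem~\ref{t:A}. The multilinear case is Proposition~\ref{p:multi}.

Let now $\varphi$ be algebraic and commute with $\Gamma$. For $t\ge0$ we have $\varphi(F)(\pm t)=\varphi(F\circ(tT))(\pm1)$. So the degree of $F\mapsto\varphi(F)(t)$ is bounded by an integer $M$ independent of $t$. By interpolation, each homogeneous component $\varphi^{(m)}(F)$ is a fixed linear combination of $\varphi(0),\varphi(F),\dots,\varphi(MF)$. Hence $\varphi^{(m)}$ takes its values in $E$ and commutes with $\Gamma$. Taking $\gamma=0$ gives $\varphi^{(0)}=0$. For $m\ge1$, the polarization
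\[
B(F_1,\dots,F_m)=\frac1{m!}\sum_{S\subseteq\{1,\dots,m\}}(-1)^{m-\#S}\,\varphi^{(m)}\Big(\sum_{s\in S}F_s\Big)
\]
is a multilinear map $(E^n)^m\to E$ commuting with $\Gamma$. For a word $w$ of length $m$, put $B_w(g_1,\dots,g_m)=B(g_1e_{w_1},\dots,g_me_{w_m})$. By Proposition~\ref{p:multi}, $B_w$ is a combination of iterated semi-products of $g_1,\dots,g_m$. Therefore
\[
\varphi^{(m)}(F)=B(F,\dots,F)=\sum_wB_w(f_{w_1},\dots,f_{w_m})
\]
is a combination of the $\varphi_v(F)$, with $v$ of length $m$.
\end{proof}

\appendix
\section{The conjecture of Hivert and Thi\'ery}\label{s:HT}

For $q\in\CC$ and $k\ge1$, let $P_{q,k}=\sum_i t_i^k(1+q\,t_i\partial_{t_i})$, acting on $R=\CC[t_1,\dots,t_n]$. Set $C_q=R/\sum_{k\ge1}P_{q,k}R$, so that $C_0$ is the coinvariant algebra of $\fS_n$. The space of $q$-harmonic polynomials of \cite{HT} is isomorphic to $C_q$ as a graded $\fS_n$-module. The following statement is \cite[Conjecture~2]{HT}. It was proved in \cite[Theorem~25]{Dot} when $q\ne-r/s$ for all $1\le r\le n$ and all $s\ge1$.

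\begin{theorem}
Assume that $q$ is not of the form $-r/s$ with integers $1\le r\le n$ and $s\ge r$. Then $C_q$ and $C_0$ are isomorphic as graded $\fS_n$-modules.
\end{theorem}
\begin{proof}
We may assume $q\ne0$. Let $\nu=1/q$ and $\mu=\nu\one$. The assumption says exactly that $\mu$ is $n$-admissible. Since $P_{q,k}t^a=q\sum_p(\nu+a_p)\,t^{a+ke_p}$, the dual of the component of degree $d$ of $C_q$ is the space $H_d$ of functions $h$ on $\{a\in\N^n:|a|=d\}$ such that
\[
\sum_p(\nu+a_p)\,h(a+ke_p)=0\qquad(k\ge1,\ |a|=d-k).
\]
Let $w$ be a word of length $n$, and let $\fS_w\subseteq\fS_n$ be its stabilizer. By \eqref{e:harm}, the map $J\mapsto(a\mapsto\partial_{w,a}J)$ identifies the $\mu$-invariants having the content of $w$ and excess $d$ with the fixed subspace $H_d^{\fS_w}$.

Let $M$ be the number of rearrangements of $w$ with $d$ inversions. Proposition~\ref{p:stair} gives $\dim H_d^{\fS_w}\le M$. On the other hand, this space is the kernel of a matrix whose entries are polynomials in $\nu$. By Theorem~\ref{t:inv}, this kernel has dimension $M$ for all $\nu>0$. Considering minors, we see that it has dimension at least $M$ for all $\nu\in\CC$. Thus $\dim H_d^{\fS_w}=M$.

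Classically, the Hilbert series of $C_0^{\fS_w}$ is the Gaussian multinomial coefficient attached to the content of $w$, and this coefficient counts the rearrangements of $w$ by inversions. So in each degree, $C_q$ and $C_0$ have fixed subspaces of the same dimension under every Young subgroup. These dimensions determine a representation of $\fS_n$, because the characters induced from the trivial characters of Young subgroups span the class functions.
\end{proof}

D'Adderio and Moci \cite{DM} predict that it suffices to exclude the values with $s\ge n$. Our argument does not give this sharper statement.

\end{document}
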